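\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\x}{\mathbf{x}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short construction of constant mean curvature \\ surfaces with Delaunay ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the result}

This paper gives a short proof of a theorem of Mazzeo and Pacard \cite{MP}:
half-Delaunay surfaces can be attached to the catenoidal ends of a
nondegenerate minimal surface in $\RR^3$ so as to produce a nondegenerate
surface of constant mean curvature (CMC). The genus is arbitrary, no symmetry
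is assumed, and no result of \cite{MP} is used.

The CMC surfaces of revolution were found by Delaunay \cite{D}. Apart from the
sphere they are periodic, and are either embedded (unduloids) or merely
immersed (nodoids). Korevaar, Kusner and Solomon \cite{KKS} showed that every
properly embedded annular CMC end is asymptotic to an unduloid, and Kapouleas
\cite{K} built many complete surfaces with Delaunay ends. Kusner, Mazzeo and
Pollack \cite{KMP} then studied the moduli space ${\cal M}_{g,k}$ of Alexandrov
embedded CMC surfaces of genus $g$ with $k$ ends. They proved that it is a real
analytic manifold of dimension $3k$ near any surface with no nonzero $L^2$
Jacobi field. Such a surface is called a regular point.

Mazzeo and Pacard produce regular points from two ingredients, Delaunay
surfaces with small necks and a minimal $k$-noid. They truncate both at a place
which depends on the necksize, solve boundary value problems on the pieces, and
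match Cauchy data. Later constructions such as \cite{MPP} and \cite{PaR} follow
this scheme. In genus zero Traizet \cite{T} found a different existence proof
by loop groups, where the ends require a separate theory \cite{KRS},
\cite{Ra}. His theorem does not address the nondegeneracy of the CMC surfaces.

Here is the statement; the terms in it are defined in \S 2.

\begin{theorem}
Let $\x_0:\Sigma\to\RR^3$ be a nondegenerate $k$-noid of genus $g$, with image
$\Sigma_0$ and unit normal $\nu_0$, whose ends are asymptotic to catenoids of
neck radii $a_1,\dots,a_k$. For every sufficiently small $\e>0$ there is a
complete proper immersion $\x_\e:\Sigma\to\RR^3$ such that
$\Sigma_\e=\e\,\x_\e(\Sigma)$ has mean curvature $1$ and the following hold.
\begin{enumerate}
\item[(i)] The $\ell$th end of $\Sigma_\e$ is the normal graph of an
exponentially decaying function over a half-Delaunay surface of neck radius
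$\e(a_\ell+o(1))$. If $\nu_0$ points to the side of the $\ell$th catenoid which
contains its axis, this is an unduloid and the end is embedded. Otherwise it is
a nodoid.
\item[(ii)] As $\e\to0$, $\x_\e\to\x_0$ smoothly on compact sets, and for each
$R$ the sets $\x_\e^{-1}(B_R(0))$ remain in a fixed compact set. Thus
$\e^{-1}\Sigma_\e\to\Sigma_0$ in the ${\cal C}^\infty$ topology in every ball
$B_R(0)$.
\item[(iii)] If $\Sigma_0$ is Alexandrov embedded and $\nu_0$ is its inward
normal, then all the ends are of unduloid type and $\Sigma_\e$ is Alexandrov
embedded.
\item[(iv)] $\Sigma_\e$ is nondegenerate, and so is a regular point of its
moduli space.
\end{enumerate}
\label{th:main}
\end{theorem}

Only unduloids appear in \cite{MP}, where the normal is tacitly taken to point
towards the axis on every end; in \cite{MPP} the theorem is quoted for
Alexandrov embedded $\Sigma_0$. For the other orientation of an end, the
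Delaunay surfaces near the catenoid with the required sign of mean curvature
are nodoids, as in \cite{T}, and we treat both cases at once. Like the
statement in \cite{MP}, ours makes no claim about continuous dependence on
$\e>0$.

We keep $\Sigma_0$ at its own scale and solve $H=\e$. Each catenoid is replaced
by a Delaunay surface across a {\it fixed} annulus, and the resulting error
tends to zero by continuity. The difficulty is that the Jacobi operators
$\del_s^2+\del_\theta^2+V$ of these Delaunay surfaces do not converge in norm
as $\e\to0$, because their periods diverge. We observe that the shape of $V$
does not matter. With the weight $e^{\mu s}$, $\mu^2=3/2$, Plancherel's theorem
and a Neumann series invert $\del_s^2+\del_\theta^2+V$ for {\it every}
potential with $0\le V\le 9/4$. Consequently we need no boundary value
problems, no matching, no expansions of degenerating Delaunay surfaces and no
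limits of indicial roots, and we never compare two powers of $\e$. The estimate
which gives existence also gives nondegeneracy.

Several ingredients are borrowed. The isothermal form of the Jacobi operator,
the bound on its potential and the use of a decay rate between $1$ and $2$ are
in \cite{MP}. Moving the ends to compensate for a cokernel is the device of
\cite{MPU} and \cite{KMP}. The Jacobi operator of $\Sigma_0$ is compactified as
in Montiel and Ros \cite{MR} and P\'erez and Ros \cite{PR}. As in \cite{K}, a
Schauder fixed point argument spares us Lipschitz estimates in the parameters.
Placing an exponential weight in the middle of a spectral gap, so that a
bounded term becomes a contraction, is familiar from the theory of inertial
manifolds \cite{Mi}, \cite{Z}.

The paper is arranged as follows. After fixing notation, we treat Delaunay
surfaces, their Jacobi operators and graphs over them in \S\S 3--5, and the
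$k$-noid in \S 6. The ends are attached in \S 7 and the equation is solved in
\S 8, which proves (i)--(iii). Part (iv) is proved in \S 9.

\section{Notation and definitions}

The mean curvature $H[\x]=\nu\cdot\Delta_{\x}\x$ of an immersion $\x$ with unit
normal $\nu$ is the sum of its principal curvatures. The Jacobi operator is
$J=\Delta_{\x}+|d\nu|^2$, and solutions of $J\psi=0$ are Jacobi fields. If
$H[\x]$ is constant and $\x_t$ is a variation of $\x$ with velocity $Z$, then
\begin{equation}
\frac{d}{dt}\Big|_{t=0}H[\x_t]=J(Z\cdot\nu).
\label{eq:var}
\end{equation}

On the cylinder $\RR\times S^1$ we use coordinates $(s,\theta)$ and write
$\Delta=\del_s^2+\del_\theta^2$. The notation $O(e^{-cs})$ always includes the
corresponding bound on each derivative in $(s,\theta)$. We fix
\[
\mu=\sqrt{3/2}\in(1,2),
\]
and let $W^m_\mu$ be the Hilbert space with norm
$\|u\|_m=\|e^{\mu s}u\|_{W^{m,2}}$. On a surface $\Sigma$ with cylindrical
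coordinates on its ends, $W^m_\mu(\Sigma)$ is defined by this norm on the ends
and the $W^{m,2}$ norm on a compact piece. Two facts about a compact surface
with boundary will be used: $W^{2,2}$ is an algebra on which smooth functions
act boundedly by composition, and $W^{4,2}$ embeds compactly in
${\cal C}^{2,1/2}$. In particular the $2$-jet
$[u]=(u,\del u,\del^2u)\in\RR^6$ satisfies $|[u]|\le Ce^{-\mu s}\|u\|_4$.
For interior elliptic estimates and the method of continuity see \cite{GT}.

\begin{definition}
A $k$-noid is a complete, connected, oriented minimal immersion of finite total
curvature with $k$ ends, all catenoidal. It is nondegenerate if it has no
nonzero Jacobi field which decays like $|\x_0|^{-c}$ for some $c>1$. A CMC
surface with Delaunay ends is nondegenerate if it has no nonzero Jacobi field
which tends to zero along all the ends or lies in $L^2$.
\end{definition}

The first condition is the hypothesis of \cite{MP}. The second contains the
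conclusion of \cite{MP}, which excludes exponentially decaying Jacobi fields.

\begin{definition}[\cite{CR}, \cite{T}]
Let $\Sigma=\bar\Sigma\setminus\{\infty_1,\dots,\infty_k\}$ with $\bar\Sigma$
closed. An immersion of $\Sigma$ with embedded ends is Alexandrov embedded if
$\bar\Sigma$ bounds a compact $3$-manifold $\bar\Omega$ and the immersion
extends to a proper immersion of
$\Omega=\bar\Omega\setminus\{\infty_1,\dots,\infty_k\}$.
\end{definition}

\section{Delaunay surfaces}

\subsection{The profile equations}

We normalize the neck radius to be $1$ and use the mean curvature $h$ as
parameter, always with $|h|\le1/10$. Let $(r,z,\ph)=(r_h,z_h,\ph_h)$ solve
\begin{equation}
r'=r\sin\ph,\qquad z'=r\cos\ph,\qquad \ph'=\cos\ph-hr,
\label{eq:ode}
\end{equation}
with initial value $(1,0,0)$. Since $0<r\le e^{|s|}$, the solution exists for
all $s$, and it is smooth in $(h,s)$. Set
\[
D_h=(r\cos\theta,\ r\sin\theta,\ z),\qquad
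n_h=(-\cos\ph\cos\theta,\ -\cos\ph\sin\theta,\ \sin\ph).
\]
The immersion $D_h$ has metric $r^2(ds^2+d\theta^2)$, unit normal $n_h$, and
principal curvatures $-\ph'/r$ and $(\cos\ph)/r$. Hence its mean curvature is
$h$ and its Jacobi operator is
\[
r^{-2}(\Delta+V_h),\qquad V_h=(\ph')^2+\cos^2\ph .
\]
It is an unduloid for $h>0$ and a nodoid for $h<0$. For $h=0$ it is the
catenoid, with $r=\cosh s$, $z=s$, $\cos\ph=1/\cosh s$ and $\sin\ph=\tanh s$.

\subsection{Bounds which persist in the singular limit}

\begin{proposition}
(a) We have $r\ge1$, $|\ph'|\le2$ and $0\le V_h\le9/4$. All derivatives of
$\ph'$, $1/r$ and $V_h$ are bounded independently of $h$ and $s$. If $h\ge0$,
then $z'\ge 9/10$.

(b) If $h\ne0$, then $r$ and $n_h$ are periodic in $s$ and $D_h$ is proper. For
each $R$ there is an $s_1$ such that $|D_h|>R$ on $\{s\ge s_1\}$ for all
sufficiently small $h\neq0$.
\label{pr:del}
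\end{proposition}

\begin{pf}
By (\ref{eq:ode}), $r\cos\ph-hr^2/2$ is constant, equal to $\kappa=1-h/2$.
Therefore
\[
\cos\ph=\frac\kappa r+\frac{hr}2,\qquad \ph'=\frac\kappa r-\frac{hr}2,\qquad
(r')^2=(r^2-1)\Big(\kappa^2-\frac{h^2r^2}4\Big).
\]
The last identity gives $r\ge1$. The first two give
$(\ph')^2=\cos^2\ph-2\kappa h\le5/4$, and $z'\ge\kappa$ when $h\ge0$. The
derivative bounds follow by induction from $\ph''=-\sin\ph\cos\ph$ and
$(1/r)'=-(\sin\ph)/r$. This proves (a).

If $h\ne0$, the last identity also shows that $r$ is even and periodic, say of
period $T$, and increases from $1$ to $2\kappa/|h|$ on $[0,T/2]$. Then
$\cos\ph$ and $\sin\ph=r'/r$ have period $T$ too, and $T\to\infty$ as $h\to0$
because $r\le e^{|s|}$. Integrating $hz'=\cos^2\ph-(\sin\ph)'$ gives
\[
z(s+T)-z(s)=\Lambda,\qquad \Lambda=\frac1h\int_0^T\cos^2\ph\,ds .
\]
So $\Lambda\ne0$ and $D_h$ is proper. Moreover $|\Lambda|\to\infty$ as $h\to0$,
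since $\cos\ph\to1/\cosh s$ on $[0,1]$. Choose $s_1>0$ with $\cosh s_1>R$. For
small $h$ we have $r(s_1)>R$ and $s_1<T/2$. If $s\ge s_1$ and $r(s)\le R$, it
follows that $|s-jT|<s_1$ for some integer $j\ge1$, and then
$|z(s)|\ge|\Lambda|-e^{s_1}>R$.
\end{pf}

\section{The Jacobi operator on Delaunay surfaces}

\subsection{Mapping properties}

The next proposition is the source of all the uniformity in the construction.

\begin{proposition}
Let $V$ be a function on $\RR\times S^1$ with $0\le V\le9/4$ and finite
${\cal C}^2$ norm. Then $\Delta+V:W^4_\mu\to W^2_\mu$ is an isomorphism, and
the norm of its inverse is bounded in terms of $\|V\|_{{\cal C}^2}$ alone.
\label{pr:key}
\end{proposition}

\begin{pf}
The operator $e^{\mu s}(\Delta+1)e^{-\mu s}$ multiplies $e^{i\tau s+ij\theta}$,
where $\tau\in\RR$ and $j\in\ZZ$, by $(i\tau-\mu)^2-j^2+1$. Since $\mu^2=3/2$,
\[
\big|(i\tau-\mu)^2-j^2+1\big|^2
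=\Big(\frac52-j^2\Big)^2+(1+2j^2)\tau^2+\tau^4 .
\]
This is at least $9/4$, and is comparable to $(1+\tau^2+j^2)^2$. By
Plancherel's theorem, $\Delta+1$ has a bounded inverse
$G:W^m_\mu\to W^{m+2}_\mu$ for each $m$, and $\|Gf\|_0\le\frac23\|f\|_0$.
The equation $(\Delta+V)u=f$ is equivalent to
\[
u=G\big(f+(1-V)u\big).
\]
As $|1-V|\le5/4$, the right side is a contraction of $W^0_\mu$ with constant
$5/6$. So there is a unique solution, and $\|u\|_0\le4\|f\|_0$. The same
equation now bounds $\|u\|_2$, and then $\|u\|_4$, by $C\|f\|_2$.
\end{pf}

\subsection{Jacobi fields and improved decay}

The following consequence is needed only for part (iv) of the theorem.

\begin{proposition}
Let $h\ne0$. Suppose that $\psi$ is smooth on $\RR\times S^1$, vanishes for
$s\le0$ and tends to $0$ as $s\to+\infty$. If $(\Delta+V_h)\psi\in W^2_\mu$,
then $\psi\in W^4_\mu$.
\label{pr:decay}
\end{proposition}

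\begin{pf}
Choose $\psi_1\in W^4_\mu$ with $(\Delta+V_h)(\psi-\psi_1)=0$, and let $y(s)$
be the coefficient of $\cos j\theta$ or $\sin j\theta$ in $\psi-\psi_1$. Then
\[
y''=(j^2-V_h)y,\qquad y(+\infty)=0,\qquad
|y(t)|\le Ce^{-\mu t}\quad\mbox{for } t\le0 .
\]
It suffices to show that $y=0$.

If $j\ge2$, then $j^2-V_h\ge\gamma^2$, where $\gamma=\sqrt{7/4}>\mu$. The
maximum principle gives $|y(s)|\le|y(t)|e^{-\gamma(s-t)}$ for $t\le s$, and the
right side tends to $0$ as $t\to-\infty$.

If $j=0$ or $1$, the equation has the nonzero periodic solution $\sin\ph$ or
$\cos\ph$ respectively, because the components of $n_h$ are Jacobi fields. At
$+\infty$ both $y$ and $y''$ tend to $0$, and hence so does $y'$. The Wronskian
of $y$ with the periodic solution is constant, so it vanishes. Thus $y$ is
periodic, and therefore zero.
\end{pf}

\section{Graphs over a Delaunay surface}

Put $\beta_h=(\ph,\ph',1/r)$. By Proposition~\ref{pr:del}, this function takes
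values in the compact set $I=S^1\times[-2,2]\times[0,1]$ and has uniformly
bounded derivatives.

\begin{lemma}
There are $\delta_0>0$ and a smooth function $Q(\beta,\xi)$ on
$I\times\{|\xi|\le\delta_0\}$, both independent of $h$, with $Q(\beta,0)=0$,
$Q_\xi(\beta,0)=0$ and $|Q_\xi|\le1/4$, such that the following holds. If
$|[v]|\le\delta_0$ on a half-cylinder, then $D_h+vn_h$ is an immersion there,
its unit normal has inner product at least $1/2$ with $n_h$, and
\begin{equation}
r^2\big(H[D_h+vn_h]-h\big)=(\Delta+V_h)v+Q(\beta_h,[v]).
\label{eq:graph}
\end{equation}
If $h\ge0$, the image is a cylindrical graph about the vertical axis, and in
particular is embedded.
\label{le:graph}
\end{lemma}

\begin{pf}
The mean curvature of $\x$ is a smooth function of $(\del\x,\del^2\x)$,
homogeneous of degree $-1$. So $rH[\x]$ is the same function of
$(\del\x/r,\del^2\x/r)$. Now $\del D_h/r$, $\del^2D_h/r$ and the $2$-jet of
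$n_h$ are fixed smooth functions of $(\theta,\ph,\ph')$, and $\del D_h/r$ is an
orthonormal pair. Using rotational symmetry to remove $\theta$, we obtain
\[
rH[D_h+vn_h]=\Phi(\ph,\ph',[v]/r)
\]
for small $[v]$, with $\Phi$ smooth and independent of $h$. Multiply by $r$ and
expand in $[v]$. The constant term is $r^2h$, the linear term is
$(\Delta+V_h)v$ by (\ref{eq:var}), and the remainder is given by
\[
Q(\beta,\xi)=\frac1r\int_0^1(1-t)\,\Phi_{\xi\xi}(\ph,\ph',t\xi/r)(\xi,\xi)\,dt .
\]
The bounds on $Q_\xi$ and on the normal hold once $\delta_0$ is small.

Finally, $D_h+vn_h$ has polar angle $\theta$, distance $r-v\cos\ph>0$ from the
axis, and height $z+v\sin\ph$. For $h\ge0$ the $s$-derivative of the height is
at least $9/10-3\delta_0>0$, so height and angle are global coordinates on the
surface.
\end{pf}

\section{$k$-noids and their Jacobi operator}

\subsection{The ends}

Let $\x_0$ be as in the theorem. We recall two classical facts. First, $\Sigma$
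is conformally a closed Riemann surface $\bar\Sigma$ with points
$\infty_1,\dots,\infty_k$ removed, and the Gauss map extends to a branched
conformal map of $\bar\Sigma$ \cite{O}. Second, in suitable Euclidean
coordinates a catenoidal end is a graph
\[
x_3=a\log|x|+b+c\cdot x/|x|^2+O(|x|^{-2}),\qquad x=(x_1,x_2),\quad a>0,
\]
and this expansion may be differentiated \cite{S}. A horizontal translation
removes $c$, and the end then differs from a catenoid by $O(|x|^{-2})$. So we
can parametrize the $\ell$th end by $E_\ell=[s_0,\infty)\times S^1$ in such a
way that
\begin{equation}
\x_0=S_\ell(D_0+w_\ell n_0),\qquad w_\ell=O(e^{-2s}),
\label{eq:end}
\end{equation}
where $S_\ell(x)=a_\ell{\cal R}_\ell x+b_\ell$ and ${\cal R}_\ell$ is a
rotation. We fix $s_0>0$ so large that $|[w_\ell]|\le\delta_0/2$. On $E_\ell$
the metric is conformal to $ds^2+d\theta^2+O(e^{-3s})$, and
\[
\nu_0=\sigma_\ell{\cal R}_\ell n_0+O(e^{-3s}),\qquad\sigma_\ell=\pm1 .
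\]
The sign is $+1$ when $\nu_0$ points to the side containing the axis.

A stereographic projection of $\nu_0$ equals $e^{-s+i\theta}+O(e^{-3s})$. It
winds once around $0$, so it is a local coordinate on $\bar\Sigma$ at
$\infty_\ell$. Hence each $\phi\in{\cal C}^\infty(\bar\Sigma)$ has an expansion
\begin{equation}
\phi=c_0+e^{-s}(c_1\cos\theta+c_2\sin\theta)+O(e^{-2s})\qquad\mbox{on }E_\ell,
\label{eq:taylor}
\end{equation}
and the functions $b\cdot\nu_0$, $b\in\RR^3$, realize every triple
$(c_0,c_1,c_2)$.

\subsection{Jacobi fields and solvability}

Let $J$ be the Jacobi operator of $\x_0$. Fix cutoff functions
$\chi_\ell:\Sigma\to[0,1]$, supported in $E_\ell$ and equal to $1$ for
$s\ge s_0+1$. Let $\mathfrak s$ be the space of vector fields on $\RR^3$
spanned by the generators of translations, rotations and dilations. For
$p=(p_1,\dots,p_k)\in\mathfrak s^k$ put
\[
\Psi_p=\sum_\ell\chi_\ell\;p_\ell(\x_0)\cdot\nu_0 .
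\]
Similarities preserve minimality, so $J\Psi_p$ has compact support.

\begin{proposition}
For every $f\in{\cal C}^\infty_c(\Sigma)$ there are $p\in\mathfrak s^k$ and a
smooth function $u=O(e^{-2s})$ such that $J(u+\Psi_p)=f$.
\label{pr:knoid}
\end{proposition}

\begin{pf}
Choose a smooth conformal metric on $\bar\Sigma$, with area form $d\bar A$, and
let $\bar J$ be its Laplacian plus $|d\nu_0|^2$, computed in this metric. This
is a self-adjoint elliptic operator on $\bar\Sigma$, and
$(\bar Ju)\,d\bar A=(Ju)\,dA$ on $\Sigma$.

Suppose that $\phi\in\ker\bar J$ satisfies $\int\phi\,J\Psi_p\,dA=0$ for all
$p$. By (\ref{eq:end}), dilating the $\ell$th end about $b_\ell$ and tilting
its axis produce functions $\Psi_p$, supported in $E_\ell$, which are equal to
\[
s-1,\qquad e^s\cos\theta,\qquad e^s\sin\theta
\]
up to errors $O(e^{-s/2})$. For these three functions, Green's formula and
(\ref{eq:taylor}) give
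\[
\int_\Sigma\phi\,J\Psi_p\,dA
=\lim_{s\to\infty}\int_{S^1}(\phi\,\del_s\Psi_p-\Psi_p\,\del_s\phi)\,d\theta
=2\pi c_0,\quad2\pi c_1,\quad2\pi c_2
\]
respectively. Thus $\phi=O(e^{-2s})$ on every end, and $\phi=0$ by
nondegeneracy.

It follows that every linear form on the finite dimensional space $\ker\bar J$
can be written $\phi\mapsto\int\phi\,J\Psi_p\,dA$. Choose $p$ so that
$\int\phi\,(f-J\Psi_p)\,dA=0$ for all $\phi\in\ker\bar J$. The Fredholm
alternative gives $u\in{\cal C}^\infty(\bar\Sigma)$ with $J(u+\Psi_p)=f$. On
each end, $u=b\cdot\nu_0+O(e^{-2s})$ for some $b\in\RR^3$. Subtract
$\chi_\ell\,b\cdot\nu_0$ from $u$ and add the translation $b$ to $p_\ell$.
\end{pf}

\section{$k$-noids with Delaunay ends attached}

\subsection{The deformed surfaces}

Let $\lambda=(\e,p)\in\RR\times\mathfrak s^k$ be small. Write the similarity
$S_\ell^p=\exp(p_\ell)\circ S_\ell$ as
$x\mapsto a_\ell^p{\cal R}_\ell^px+b_\ell^p$, and set
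$h_\ell=\sigma_\ell a_\ell^p\e$. We replace the catenoid in (\ref{eq:end}) by
$D_{h_\ell}$, keeping the function $w_\ell$. This defines an immersion, to
which we add a transverse vector field and a positive weight:
\begin{align*}
{\bf y}_\lambda&=\x_0+\sum_\ell\chi_\ell
\big(S^p_\ell(D_{h_\ell}+w_\ell n_{h_\ell})-\x_0\big),\\
N_\lambda&=\nu_0+\sum_\ell\chi_\ell
\big(\sigma_\ell a^p_\ell{\cal R}^p_\ell n_{h_\ell}-\nu_0\big),\\
\rho_\lambda&=1+\sum_\ell\chi_\ell\big(a^p_\ell r_{h_\ell}^2-1\big).
\end{align*}
All three are jointly smooth in $\lambda$ and the point of $\Sigma$, and
${\bf y}_0=\x_0$. We seek a zero of
\[
F(\lambda,u)=\rho_\lambda\big(H[{\bf y}_\lambda+uN_\lambda]-\e\big),
\]
where the normal is chosen on the side of $N_\lambda$. On the part
$s\ge s_0+1$ of $E_\ell$, Lemma~\ref{le:graph} gives, with
$v=w_\ell+\sigma_\ell u$,
\begin{equation}
\begin{aligned}
{\bf y}_\lambda+uN_\lambda&=S^p_\ell(D_{h_\ell}+vn_{h_\ell}),\\
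\sigma_\ell F(\lambda,u)&=(\Delta+V_{h_\ell})v+Q(\beta_{h_\ell},[v]).
\end{aligned}
\label{eq:F}
\end{equation}
On the remaining compact piece, $F$ is a smooth function of the point, of
$\lambda$ and of the $2$-jet of $u$. So ${\bf y}_\lambda+uN_\lambda$ is an
immersion, and $F$ is defined, for $(\lambda,u)$ in a fixed neighbourhood of
$0$ in $\RR\times\mathfrak s^k\times W^4_\mu(\Sigma)$. From now on we stay in
such a neighbourhood, and constants $C$ do not depend on $(\lambda,u)$.

Let $L_\lambda=D_uF(\lambda,0)$, and let $\Gamma$ be the derivative of $F$ in
$p$ at the origin. When $\e=0$ the new ends are just $\exp(p_\ell)\circ\x_0$,
so (\ref{eq:var}) gives
\begin{equation}
\Gamma p+L_0u=\rho_0\,J(\Psi_p+\vartheta u),\qquad\vartheta=N_0\cdot\nu_0 .
\label{eq:lin}
\end{equation}
The function $\vartheta$ is positive, and equals $a_\ell+O(e^{-3s})$ on
$E_\ell$.

\begin{proposition}
The map $F(\lambda,\cdot)$ is ${\cal C}^1$ with values in $W^2_\mu(\Sigma)$.
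There is a positive function $\omega(\e)$, tending to $0$ with $\e$, such that
\begin{align}
\|D_uF(\lambda,u)\psi-L_\lambda\psi\|_2&\le C\|u\|_4\|\psi\|_4,
\label{eq:lip}\\
\|F(\lambda,u)-\Gamma p-L_\lambda u\|_2&\le
\omega(\e)+C\big(|p|^2+\|u\|_4^2\big).
\label{eq:quad}
\end{align}
\end{proposition}

\begin{pf}
By (\ref{eq:F}), $F(\lambda,0)=O(e^{-2s})$ uniformly in $\lambda$. Since
$\mu<2$, it lies in $W^2_\mu(\Sigma)$ and its tails are uniformly small in this
norm. On compact sets it depends smoothly on $\lambda$. Hence
$\|F(\e,p,0)-F(0,p,0)\|_2\le\omega(\e)$ for some $\omega(\e)\to0$. The function
$F(0,p,0)$ is supported in the annuli $s_0\le s\le s_0+1$ and vanishes for
$p=0$, so $\|F(0,p,0)-\Gamma p\|_2\le C|p|^2$.

On the ends, the function to be estimated in (\ref{eq:lip}) is
\[
\sigma_\ell\int_0^1Q_{\xi\xi}\big(\beta_{h_\ell},[w_\ell+t\sigma_\ell u]\big)
\big([u],[\psi]\big)\,dt .
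\]
On each band $[s,s+1]\times S^1$ the factor $Q_{\xi\xi}$ is uniformly bounded
in $W^{2,2}$. So the $W^{2,2}$ norm of this function on the band is at most
$C\|u\|_4$ times the $W^{4,2}$ norm of $\psi$ there. Multiply by $e^{\mu s}$,
square, and sum over the bands. The compact piece is treated like a single
band. This proves differentiability and (\ref{eq:lip}). Integrating
(\ref{eq:lip}) gives
$\|F(\lambda,u)-F(\lambda,0)-L_\lambda u\|_2\le C\|u\|_4^2$, and
(\ref{eq:quad}) follows.
\end{pf}

\subsection{The deformed Jacobi operators}

\begin{proposition}
There is a subspace $P\subset\mathfrak s^k$ such that, for all small $\lambda$,
\[
A_\lambda:P\times W^4_\mu(\Sigma)\longrightarrow W^2_\mu(\Sigma),\qquad
A_\lambda(q,u)=\Gamma q+L_\lambda u,
\]
is an isomorphism and $\|A_\lambda^{-1}\|\le C$.
\label{pr:inv}
\end{proposition}

\begin{pf}
{\bf Step 1:} Let $L=(1-t)L_0+tL_\lambda$ with $0\le t\le1$. We claim that, for
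a fixed compact set $K$,
\begin{equation}
\|u\|_4\le C\big(\|Lu\|_2+\|u\|_{L^2(K)}\big).
\label{eq:apriori}
\end{equation}
By (\ref{eq:F}), on $E_\ell$ the operator $L$ is the sum of
$\Delta+(1-t)V_0+tV_{h_\ell}$ and a second order operator whose coefficients
are uniformly $O(e^{-2s})$. Let $\eta$ be a cutoff function supported where
$s\ge s_1$ and equal to $1$ where $s\ge s_1+1$, on every end.
Propositions~\ref{pr:del} and \ref{pr:key} give
\[
\|\eta u\|_4\le C\|L(\eta u)\|_2+Ce^{-2s_1}\|\eta u\|_4 .
\]
Fix $s_1$ so large that the last term can be absorbed. Both $1-\eta$ and the
commutator of $L$ with $\eta$ are supported in a fixed compact set. On a
compact neighbourhood $K$ of this set $L$ is close to the elliptic operator
$L_0$, and the interior estimate there yields (\ref{eq:apriori}).

\medskip

{\bf Step 2:} Consider $\lambda=0$. By (\ref{eq:lin}) and nondegeneracy, $L_0$
is injective, since $\mu>1$. Its range is closed by (\ref{eq:apriori}) and
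Rellich's theorem. The sum of this range and the finite dimensional space
$\Gamma(\mathfrak s^k)$ is therefore closed. This sum contains
${\cal C}^\infty_c(\Sigma)$ by Proposition~\ref{pr:knoid}, so it is all of
$W^2_\mu(\Sigma)$. Choose $P$ so that $\Gamma$ maps it isomorphically onto a
complement of the range of $L_0$. Then $A_0$ is an isomorphism.

\medskip

{\bf Step 3:} By the method of continuity, it remains to prove that
\[
|q|+\|u\|_4\le C\|\Gamma q+Lu\|_2,\qquad q\in P,
\]
for all small $\lambda$ and all $t$. If this failed, there would be
$\lambda_i\to0$, corresponding operators $L_i$, and pairs with
$|q_i|+\|u_i\|_4=1$ and $\|\Gamma q_i+L_iu_i\|_2\to0$. Pass to a weakly
convergent subsequence. The coefficients of $L_i$ converge to those of $L_0$ on
compact sets, so the limit lies in $\ker A_0$ and is zero. Thus $q_i\to0$,
$\|L_iu_i\|_2\to0$, and $u_i\to0$ in $L^2(K)$. Now (\ref{eq:apriori}) gives
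$\|u_i\|_4\to0$, a contradiction.
\end{pf}

\section{CMC surfaces near the deformed $k$-noids}

\subsection{Existence and convergence}

We use the Schauder--Tychonoff theorem: a continuous map of a nonempty compact
convex subset of a locally convex Hausdorff space into itself has a fixed
point. It applies to a closed ball in a separable Hilbert space with the weak
topology, which is compact and metrizable.

\begin{proposition}
For all small $\e>0$ there is $(p,u)\in P\times W^4_\mu(\Sigma)$ with
$F(\e,p,u)=0$ and $|p|+\|u\|_4\le C\omega(\e)$.
\label{pr:exist}
\end{proposition}

\begin{pf}
Fix $\e$ and define
\[
{\cal K}(p,u)=(p,u)-A_{(\e,p)}^{-1}F(\e,p,u).
\]
By (\ref{eq:quad}) and Proposition~\ref{pr:inv}, ${\cal K}$ maps the closed
ball of radius $\delta$ into the ball of radius $C_1(\omega(\e)+\delta^2)$. For
small $\e$ it therefore preserves the ball of radius $\delta=2C_1\omega(\e)$.

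We check that it is weakly continuous there. Suppose that $(p_i,u_i)$ converges
weakly to $(p,u)$. Then $u_i\to u$ in ${\cal C}^2$ on compact sets, so
$F(\e,p_i,u_i)\to F(\e,p,u)$ locally uniformly. The sequence
$A_{(\e,p_i)}^{-1}F(\e,p_i,u_i)$ is bounded. Passing to the limit on compact
sets shows that $A_{(\e,p)}$ maps each of its weak limit points to $F(\e,p,u)$.
So this sequence converges weakly to $A_{(\e,p)}^{-1}F(\e,p,u)$. Hence
${\cal K}$ has a fixed point, which is a zero of $F$.
\end{pf}

With this choice of $\lambda=(\e,p)$ and $u$, set
$\x_\e={\bf y}_\lambda+uN_\lambda$. It has mean curvature $\e$, so $\e\,\x_\e$
has mean curvature $1$.

The equation $F=0$ is uniformly elliptic, with uniformly smooth coefficients,
on the compact piece and on all unit bands, and $u$ is small in
${\cal C}^{2,1/2}$. By Schauder estimates $u$ is smooth and each of its
derivatives is bounded independently of $\e$. As $|p|+\|u\|_4\to0$, it follows
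that $\x_\e\to\x_0$ smoothly on compact sets.

By (\ref{eq:F}), the $\ell$th end of $\x_\e$ is a normal graph over the
Delaunay surface $S^p_\ell D_{h_\ell}$, whose neck radius $a^p_\ell$ tends to
$a_\ell$. The function $v$ lies in $W^4_\mu$ on the end, so it decays
exponentially. The sign of $h_\ell$ is $\sigma_\ell$, and the end is embedded
when $\sigma_\ell=1$ by Lemma~\ref{le:graph}. Finally, on this end
\[
|\x_\e|\ge a_\ell^p\big(|D_{h_\ell}|-\delta_0\big)-|b_\ell^p| .
\]
By Proposition~\ref{pr:del}(b), $\x_\e$ is proper, hence complete, and
$\x_\e^{-1}(B_R(0))$ stays in a fixed compact set as $\e\to0$. This proves
parts (i) and (ii) of the theorem.

\subsection{Alexandrov embeddedness}

To prove (iii), let $f:\Omega\to\RR^3$ be a proper immersion extending $\x_0$,
with $\nu_0$ pointing into $\Omega$. We first identify $\Omega$ near
$\infty_\ell$, using coordinates in which $S_\ell$ is the identity.

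For large $R$, let $U_\ell$ be the component of $\{|f|>R\}$ which contains a
punctured neighbourhood of $\infty_\ell$. It meets $\Sigma$ in the annulus
$E_\ell\cap\{|\x_0|>R\}$. The image of this annulus divides $\{|x|>R\}$ into an
upper region $O^+$ and a lower region $O^-$. Near the annulus, $f$ maps
$U_\ell$ to one of these sides. Attach the other side to $U_\ell$ along the
annulus. The result is a connected manifold with a proper local homeomorphism
to the simply connected set $\{|x|>R\}$, and such a map is a homeomorphism. So
$f$ identifies the interior of $U_\ell$ with $O^+$ or with $O^-$.

The usual sweeping by planes excludes $O^-$. In that case the half-space
$\{x_3<t\}$ would lift to the interior of $\Omega$ for $t<-R$. Increase $t$ and
continue the lift, using the completeness of the flat metric induced on
$\Omega$. Since $x_3\to+\infty$ along $E_\ell$, each half-space $\{x_3\le t\}$
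lies in $O^-$ outside a compact set, and it meets the annulus when $t$ is
large. So there is a first $t$ at which the lifted plane touches $\Sigma$. The
maximum principle then makes $\Sigma_0$ a plane, which it is not. Thus $U_\ell$
is the side containing the axis, and $\sigma_\ell=1$ for every $\ell$.

Now extend $\x_\e-\x_0$ to $\Omega$ by means of a fixed collar and cutoff
function, and add it to $f$. This gives extensions $f_\e$ of $\x_\e$ which
converge smoothly to $f$ on compact sets. Fix a large $t$. For small $\e$, the
map $f_\e$ embeds $U_\ell\cap\{|x_3-t|\le1\}$, and the subset on which
$(S^p_\ell)^{-1}f_\e$ has height $t$ is a disc. Cut $\Omega$ along these $k$
discs and keep the compact piece, on which $f_\e$ is an immersion. By
Lemma~\ref{le:graph}, the part of the $\ell$th end of $\x_\e$ above height $t$
is a cylindrical graph. Together with the image of the disc, it bounds a
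properly embedded solid half-cylinder. Attaching these $k$ solids to the
compact piece gives a proper immersion of a copy of $\Omega$ which extends
$\x_\e$. This proves (iii).

\section{Nondegeneracy of the CMC surfaces}

Let $(\lambda,u)$ be the solution found in Proposition~\ref{pr:exist}, and let
$\nu_\e$ be the unit normal of $\x_\e$. The function $N_\lambda\cdot\nu_\e$
lies between two positive constants. Take a Jacobi field of $\x_\e$ which tends
to zero along the ends or lies in $L^2$, and write it as
$(N_\lambda\cdot\nu_\e)\psi$. By (\ref{eq:var}),
\[
D_uF(\lambda,u)\psi=0 .
\]
On the part $s\ge s_0+1$ of $E_\ell$ this equation reads
\[
(\Delta+V_{h_\ell})\psi=-Q_\xi(\beta_{h_\ell},[v])\,[\psi].
\]
It is uniformly elliptic and its coefficients have bounded derivatives. Also,
the area form of $\x_\e$ is bounded below by a multiple of $ds\,d\theta$. Under
either hypothesis, interior estimates on unit bands therefore show that $\psi$
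and its derivatives tend to zero.

Since $Q_\xi(\beta,0)=0$ and $v\in W^4_\mu$, the coefficient
$Q_\xi(\beta_{h_\ell},[v])$ lies in $W^2_\mu$ on the end, and hence so does the
right side of the equation. Proposition~\ref{pr:decay}, applied to each
$\chi_\ell\psi$, gives $\psi\in W^4_\mu(\Sigma)$. Now Proposition~\ref{pr:inv}
and (\ref{eq:lip}) yield
\[
\|\psi\|_4\le C\|L_\lambda\psi\|_2
=C\|L_\lambda\psi-D_uF(\lambda,u)\psi\|_2\le C'\omega(\e)\|\psi\|_4,
\]
with $C'$ independent of $\e$. For small $\e$ this forces $\psi=0$. Part (iv)
follows, and the proof of Theorem~\ref{th:main} is complete. \hfill$\Box$

\end{document}
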